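\documentclass[10pt]{amsart}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Ol{{\mathcal O}}
\def\Pscr{{\mathcal P}}
\def\Qscr{{\mathcal Q}}
\def\Uscr{{\mathcal U}}
\def\Dscr{{\mathcal D}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\gfr{{\mathfrak g}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Pic{\operatorname{Pic}}
\def\Cl{\operatorname{Cl}}
\def\Perf{\operatorname{Perf}}
\def\coh{\operatorname{coh}}
\def\Qch{\operatorname{Qch}}
\def\ch{\operatorname{ch}}
\def\MT{\operatorname{MT}}
\def\SO{\operatorname{SO}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
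\newtheorem{remark}[lemma]{Remark}

\title{Fourier-Mukai partners of nodal Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two birational, maximally nonfactorial nodal Calabi-Yau threefolds are derived equivalent if and only if they have the same number of nodes. The two threefolds need not be related by flops, so that the derived category does not remember which curves of a small resolution have been contracted. The equivalences are built from twists along spherical sheaves, which we construct from isolated points of Noether-Lefschetz loci, with prescribed classes and prescribed morphisms between them.
\end{abstract}

\maketitle

\section{Introduction}

One of the main links between derived categories and birational geometry is the theorem of Bridgeland \cite{Br} that birational smooth Calabi-Yau threefolds have equivalent derived categories. Two such threefolds are connected by flops, and every flop induces a Fourier-Mukai equivalence
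$$\Phi^{X\to Y}_{\Pscr}(\cdot)=R\pi_{Y*}(L\pi_X^*(\cdot)\stackrel{L}{\otimes}\Pscr).$$

For singular varieties the formalism of these functors is by now well developed; in particular Rizzardo \cite{Riz} gives formulas for their adjoints. Several invariants of singular Fourier-Mukai partners have also been found recently \cite{Kon, Lank}. It is much less clear which singular varieties actually are partners. The standard examples come from homological projective duality, from compactified Jacobians, and from flops of threefolds with Gorenstein terminal singularities, which were treated by Chen \cite{Chen} and Van den Bergh \cite{VdB}; see the list in \cite[\S 2.1]{Kon}.

These constructions leave open the analogue of Bridgeland's theorem for the simplest singularities, namely nodes. Indeed, contracting two different curves on a smooth Calabi-Yau threefold gives birational nodal threefolds which are in general not related by flops.

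In this paper we prove this analogue for maximally nonfactorial threefolds. Following \cite{KPS}, a threefold $X$ with nodes $p_1,\dots,p_r$ and no other singularities is called \emph{maximally nonfactorial} if the restriction map
$$\Cl(X)\to\bigoplus_i\Cl(\widehat{\Ol}_{X,p_i})\cong\ZZ^r$$
is surjective, or equivalently if $K_{-1}(X)=0$.

\begin{theorem}[Theorem \ref{move}, Theorem \ref{main}]\label{thm1}
Let $X$ and $Y$ be birational nodal Calabi-Yau threefolds, and assume that $X$ is maximally nonfactorial with $r$ nodes.
\begin{enumerate}
\item The categories $D^b_{\coh}(X)$ and $D^b_{\coh}(Y)$ are equivalent if and only if $Y$ is maximally nonfactorial with $r$ nodes.
\item In that case, let $V\to X$ and $V'\to Y$ be projective small resolutions, with exceptional curves $C_1,\dots,C_r$ and $C'_1,\dots,C'_r$ numbered in any way. Then there is a composition of flop functors and spherical twists
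$$\Psi:D^b_{\coh}(V)\to D^b_{\coh}(V')$$
which sends $\Ol_{C_i}(-1)$ to a shift of $\Ol_{C'_i}(-1)$ for every $i$, and which descends to a Fourier-Mukai equivalence from $X$ to $Y$.
\end{enumerate}
\end{theorem}

For $r=0$ this is Bridgeland's theorem, which we use in the proof. For $r>0$ the statement is already of interest when $V=V'$, and Example \ref{example} gives partners of this kind which no sequence of flops can connect. Part (2) is a counterpart of the fact that any two systems of $r$ disjoint simple closed curves with connected complement on a closed oriented surface differ by a product of Dehn twists.

Taking $X=Y$ we obtain autoequivalences which move the singular points, whether or not $X$ has any automorphisms:

\begin{corollary}[Corollary \ref{permute}]
Let $X$ be a maximally nonfactorial nodal Calabi-Yau threefold. Every permutation of the nodes is induced, on the singularity category of $X$, by an autoequivalence of $D^b_{\coh}(X)$.
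\end{corollary}

The proof rests on the braid relations of Seidel and Thomas \cite{ST}. To apply them we need long chains of spherical objects, any two neighbors having a space of morphisms of dimension zero or one. We find them among line bundles on surfaces which are isolated points of a Noether-Lefschetz locus. Such points are dense in sufficiently ample linear systems by a theorem of Voisin \cite{Voisin}, which is based on Green's criterion \cite[\S 5]{CHM} and was extended to terminal threefolds by Totaro \cite{Totaro}. That they give rigid sheaves is familiar from the physics literature, see \cite{DM}.

We need density for linear systems of degree one on a given curve as well. We deduce it from the Ax-Schanuel theorem of Bakker and Tsimerman \cite{BT}, in the way that \cite{ES, KU} use this theorem to produce Hodge loci. The main new step is Theorem \ref{configuration}, which shows that the spherical sheaves can be chosen so that the morphisms between them are as few as the Riemann-Roch theorem allows. This reduces Theorem \ref{thm1} to a statement about symplectic lattices.

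Our method does not apply when the exceptional curves satisfy a relation in homology. We also do not know whether birationality can be weakened to derived equivalence of the small resolutions.

\subsection{Notation and conventions}
We work over $\CC$. A \emph{Calabi-Yau threefold} is a projective threefold $X$ with Gorenstein terminal singularities, $\omega_X\cong\Ol_X$ and $H^1(\Ol_X)=0$; hence also $H^2(\Ol_X)=0$. It is \emph{nodal} if all its singularities are ordinary double points. Outside Lemma \ref{perf}, the letter $V$ denotes a smooth Calabi-Yau threefold.

We write $D_{\Qch}$, $D^b_{\coh}$ and $\Perf$ for the quasi-coherent, bounded coherent and perfect derived categories. Functors between these are derived, and $\Hom^*(F,G)=\bigoplus_n\Hom(F,G[n])$.

Let $N^1=H^2(V,\ZZ)/\text{torsion}=\Pic(V)/\text{torsion}$, let $\rho$ be its rank, and let $N_1=H^4(V,\ZZ)/\text{torsion}$ be the dual lattice. We set
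$$\Lambda=\Lambda(V)=\{(d,\gamma)\in N^1\times (N_1)_{\QQ}\ :\ \gamma+d^2/2\in N_1\},\qquad
\langle(d,\gamma),(d',\gamma')\rangle=\gamma\cdot d'-\gamma'\cdot d,$$
and we write $d(v)$ for the first component of $v\in\Lambda$. The \emph{class} of a complex $F$ of rank zero is $(\ch_1F,\ch_2F)\in\Lambda$. By Riemann-Roch the pairing of two such classes is the Euler form $\chi$.

The lattice $\Lambda$ is generated by $0\times N_1$ and the classes of differences of line bundles, so the pairing is integral. It is unimodular, because the isotropic sublattice $0\times N_1$ is dual to the quotient $N^1$. Thus $\Lambda$ is a unimodular symplectic lattice of rank $2\rho$.

\section{Preliminaries}

\subsection{Nodal threefolds}
Let $f:V\to X$ be a projective small resolution of a nodal threefold. Its exceptional curves $C_1,\dots,C_r$ are disjoint smooth rational curves with normal bundle $\Ol(-1)^{\oplus2}$, and the map $\Cl(X)=\Pic(V)\to\ZZ^r$ is given by the degrees on these curves. A maximally nonfactorial $X$ always has such a resolution: blow up a Weil divisor whose class generates each local class group.

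The following description of perfect complexes is well known.

\begin{lemma}\label{perf}
Let $f:V\to X$ be a projective small resolution of a quasi-projective nodal threefold. Then $f^*$ identifies $\Perf(X)$ with the category of $E\in\Perf(V)$ such that $\Hom^*(E,\Ol_{C_i}(-1))=0$ for all $i$.
\end{lemma}

\begin{proof}
Since $f_*\Ol_V=\Ol_X$, the functor $f^*$ is fully faithful on $D_{\Qch}(X)$. Its image is left orthogonal to $\ker f_*$, which contains the $\Ol_{C_i}(-1)$.

Conversely, let $E$ be as in the statement and let $K$ be the cone of $f^*f_*E\to E$. We have $f_*K=0$. As the fibers of $f$ have dimension at most one, the cohomology sheaves of $K$ lie in $\ker f_*$. Under the tilting equivalence of \cite{VdB} such sheaves are the modules over the contraction algebra, which is $\CC$ at each node \cite{DW}. So they are direct sums of the $\Ol_{C_i}(-1)$.

Since $E$ is perfect, it follows that $\Hom^*(E,K)=0$. Hence $K[-1]$ is a summand of $f^*f_*E$, and so it is left orthogonal to itself. Thus $K=0$. Finally $f_*E$ is compact, because $E$ is compact and $f^*$ is fully faithful and commutes with sums.
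\end{proof}

\begin{proposition}\label{descent}
Let $f:V\to X$ and $f':V'\to Y$ be projective small resolutions of nodal Calabi-Yau threefolds, with exceptional curves $C_1,\dots,C_r$ and $C'_1,\dots,C'_r$. Let $\Psi=\Phi^{V\to V'}_{\Qscr}$ be an equivalence which sends each $\Ol_{C_i}(-1)$ to a shift of $\Ol_{C'_i}(-1)$, and let $\Pscr=(f\times f')_*\Qscr$. Then
$$\Phi=\Phi^{X\to Y}_{\Pscr}:D^b_{\coh}(X)\to D^b_{\coh}(Y)$$
is an equivalence, and $\Phi f_*\cong f'_*\Psi$.
\end{proposition}

\begin{proof}
On $D_{\Qch}(X)$ we have $\Phi=f'_*\Psi f^*$. This functor commutes with sums, and by Lemma \ref{perf} it restricts to an equivalence $\Perf(X)\to\Perf(Y)$. Hence it is an equivalence $D_{\Qch}(X)\to D_{\Qch}(Y)$, and $f'^*\Phi\cong\Psi f^*$. Passing to right adjoints gives $\Phi f_*\cong f'_*\Psi$.

On a projective scheme, $D^b_{\coh}$ consists of the objects $M$ such that $\Hom^*(P,M)$ is finite dimensional for all perfect $P$ \cite[\S7]{Rou}. So it is preserved by $\Phi$ and by its inverse.
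\end{proof}

We will also use the following facts about smooth threefolds.

\begin{theorem}\cite{Kol, Br, VdB}\label{flops}
Two birational smooth Calabi-Yau threefolds are connected by a sequence of flops $V\to Z\leftarrow V^+$ of extremal rays between smooth Calabi-Yau threefolds. Each flop induces a Fourier-Mukai equivalence $D^b_{\coh}(V)\to D^b_{\coh}(V^+)$ which is the identity on sheaves supported away from the flopping curves.
\end{theorem}

\subsection{Systems of spherical objects}
An object $E\in D^b_{\coh}(V)$ is \emph{spherical} if $\Hom^*(E,E)=\CC\oplus\CC[-3]$. The sheaves $\Ol_{C_i}(-1)$ above are examples. We denote by $T_E$ the twist along $E$, which is an autoequivalence \cite{ST}.

\begin{definition}
A \emph{system} is a tuple $(E_1,\dots,E_r)$ of spherical objects with $\Hom^*(E_i,E_j)=0$ for $i\ne j$. Two systems $(E_i)$ and $(F_i)$ are \emph{dual} if $\dim\Hom^*(E_i,F_j)=\delta_{ij}$.
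\end{definition}

By Serre duality this relation is symmetric.

\begin{lemma}\label{exchange}
If $(E_i)$ and $(F_i)$ are dual systems, then $\prod_iT_{E_i}T_{F_i}$ sends each $E_j$ to a shift of $F_j$.
\end{lemma}

\begin{proof}
The factors with $i\neq j$ fix both $E_j$ and $F_j$. Up to shift, $T_{F_j}(E_j)$ and $T_{E_j}^{-1}(F_j)$ are both the cone of a generator of $\Hom^*(F_j,E_j)$, as in the proof of \cite[Proposition 2.13]{ST}.
\end{proof}

\subsection{The Ax-Schanuel theorem}
Consider a polarized integral variation of Hodge structure on a smooth connected variety $U$. Let $G$ be the identity component of the Zariski closure of its monodromy group. It is semisimple \cite[4.2.9]{HodgeII}, and it is contained in the Mumford-Tate group of a very general fiber \cite{Andre}.

Let $\Dscr$ be the $G(\RR)^+$-orbit of the Hodge structure of a fiber, and let $\check\Dscr$ be its compact dual. A \emph{weak Mumford-Tate subdomain} is a subset of $\Dscr$ of the form $M(\RR)^+x$, where $M$ is a normal $\QQ$-subgroup of the Mumford-Tate group $\MT(x)$. We need only the following special case of the theorem of Bakker and Tsimerman.

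\begin{theorem}\cite[Theorem 1.1]{BT}\label{AS}
Let $\varphi:B\to\Dscr$ be the period map on a ball $B\subset U$, and let $A\subset\check\Dscr$ be a closed algebraic subset of pure codimension $c$. If an irreducible component of $\varphi^{-1}(A)$ has dimension greater than $\dim U-c$, then its image is contained in a proper weak Mumford-Tate subdomain.
\end{theorem}

\section{Spherical sheaves}

\subsection{Good line bundles}
We first single out the linear systems in which the supports of our sheaves will move.

\begin{definition}\label{good}
A line bundle $D$ on $V$ is \emph{good} if the following conditions hold.
\begin{enumerate}
\item $D$ is the pullback of a very ample line bundle under a birational morphism $g:V\to W$ to a normal variety, which contracts at most finitely many curves. We denote by $\Sigma\subset W$ the image of these curves.
\item The points of $\Sigma$ impose independent conditions on $|D|$, and some member of $|D|$ containing $g^{-1}(\Sigma)$ has an ordinary double point outside $g^{-1}(\Sigma)$.
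\item For every smooth $S\in|D|$ disjoint from $g^{-1}(\Sigma)$ we have $H^0(T_V|_S)=H^1(T_V(2D)|_S)=0$, and the map $H^0(S,D)\otimes H^0(S,2D)\to H^0(S,3D)$ is surjective.
\end{enumerate}
\end{definition}

\begin{lemma}\label{types}
The following line bundles are good.
\begin{enumerate}
\item[(a)] Every $D$ such that $D-D_0$ is ample, for a suitable ample $D_0$ depending only on $V$.
\item[(b)] $D=mf^*H$ for $m\gg0$, where $f:V\to Z$ is a flopping contraction and $H$ is ample on $Z$.
\item[(c)] $D=L+mf^*H$ for $m\gg0$, where $f:V\to Z$ is a small resolution of a nodal threefold, $H$ is ample on $Z$, and $L$ has degree one on one exceptional curve $C$ and degree zero on the others.
\end{enumerate}
\end{lemma}

\begin{proof}
Once (1) holds, we have $H^1(V,2D)=0$ by Kawamata-Viehweg vanishing. Moreover $H^0(T_V)=H^0(\Omega^2_V)=0$, and $H^1(T_V(-D))$ is dual to $H^2(\Omega^1_V(D))$. So (3) follows from these three statements:
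\begin{enumerate}
\item[(i)] $H^2(\Omega^1_V(D))=H^2(T_V(D))=0$;
\item[(ii)] the equation of $S$ induces a surjection $H^1(T_V(D))\to H^1(T_V(2D))$;
\item[(iii)] the map $H^0(V,D)\otimes H^0(V,2D)\to H^0(V,3D)$ is surjective.
\end{enumerate}
For (2) it suffices that $H^0(V,D)$ surject onto the sum of the fibers at the points of $\Sigma$ and the space of $2$-jets at one other point.

In case (a) we take $W=V$. All the conditions then follow from Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}, applied on $V$ and on $V\times V$.

In case (b) we take $W=Z$ and put $L=\Ol_V$. In case (c) we let $W$ be the partial resolution of $Z$ on which only $C$ survives. Then $L$ descends to $W$ and is very ample relative to $Z$. In both cases (1) and (2) hold for $m\gg0$. By Serre vanishing, the groups in (i) and (ii) are the global sections of the corresponding higher direct images on $Z$. This gives (i), since $R^2f_*=0$.

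The map $R^1f_*(T_V(D))\to R^1f_*(T_V(2D))$ is an isomorphism at the points whose fiber is disjoint from $S$. At the image of $C$ its target vanishes by the theorem on formal functions, because $T_V|_C=\Ol(2)\oplus\Ol(-1)^{\oplus2}$ and the conormal bundle is $\Ol(1)^{\oplus 2}$. This gives (ii).

Finally the map of sheaves $R^0f_*L\otimes R^0f_*L^2\to R^0f_*L^3$ is surjective: near $f(C)$, the sheaf $R^0f_*L^a$ is generated by the monomials of degree $a$ in the two homogeneous coordinates of $C$. So (iii) follows from Serre vanishing on $Z\times Z$.
\end{proof}

For the rest of this section we fix a good $D$, and let $U\subset|D|$ be the open set of smooth members disjoint from $g^{-1}(\Sigma)$. Let $S\in U$, with inclusion $\iota:S\to V$. We have $K_S=D|_S$ and $H^1(\Ol_S)=0$, and the tangent space of $U$ at $S$ is $H^0(S,D)=H^0(K_S)$. In particular
$$p:=\dim U=h^{2,0}(S),$$
and $p\geq 3$ because $|D|$ embeds the threefold $W$.

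\subsection{The variation of Hodge structure}
The next two lemmas adapt arguments of Green \cite{Green} and Deligne \cite[\S4.4]{WeilII} to our linear systems.

\begin{lemma}\label{torelli}
The period map of $H^2(S)$ over $U$ is an immersion. Moreover, no nonzero $\omega\in H^0(K_S)$ has vanishing derivative in $H^1(\Omega^1_S)$ in all directions.
\end{lemma}

\begin{proof}
The normal sequence of $S$ gives connecting maps
$$\partial_a:H^0(S,(a+1)D)\to H^1(T_S(aD)),$$
compatible with multiplication by sections of $D$. By Definition \ref{good}(3), the Kodaira-Spencer map $\partial_0$ is injective and $\partial_2$ is surjective. Since $T_S(D)=\Omega^1_S$, the last condition of Definition \ref{good}(3) now shows that
$$H^0(K_S)\otimes H^1(\Omega^1_S)\to H^1(\Omega^1_S\otimes K_S)$$
is surjective. Dually, $H^1(T_S)\to\Hom(H^0(K_S),H^1(\Omega_S^1))$ is injective, which proves the first assertion.

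The derivative of $\omega$ in the direction $\sigma$ is $\partial_1(\sigma\omega)$. This is symmetric in $\sigma$ and $\omega$, so the second assertion follows from the first.
\end{proof}

\begin{lemma}\label{monodromy}
There is a polarized subvariation $E\subset H^2(S,\QQ)$ such that $\iota_*E=0$, such that $H^{2,0}(S)\subset E_{\CC}$, and such that the connected algebraic monodromy group of $E$ is $\SO(E)$. We have $\dim E>2p$.
\end{lemma}

\begin{proof}
The complement of $U$ in $|D|$ is the union of the dual variety $W^\vee$ and of the hyperplanes $H_x$ of members through the points $x\in\Sigma$. By Definition \ref{good}(2) and biduality, $W^\vee$ is an irreducible hypersurface, different from the $H_x$, whose general point is a surface with a single ordinary double point.

Let $\Gamma$ be the monodromy group, and let $\Delta\subset H^2(S,\QQ)$ be the set of vanishing cycles along $W^\vee$. They satisfy $\delta^2=-2$ and $\iota_*\delta=0$, and up to sign they form one $\Gamma$-orbit. The reflections $s_\delta$ generate a normal subgroup $\Gamma_0$ of $\Gamma$. The group $\Gamma/\Gamma_0$ is a quotient of $\pi_1(|D|\setminus\bigcup H_x)$. Since the $H_x$ are independent, it is abelian and is generated by their meridians.

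Each such meridian fixes an element of $\Delta$. Indeed, take the member of Definition \ref{good}(2), and a general point of $H_x$ close to it. The vanishing sphere of the double point is defined over a whole neighborhood of that point in $|D|$, so it is fixed by a small loop around $H_x$.

Let $E$ be the span of $\Delta$. Let $\gfr$ be the complex Lie algebra of the Zariski closure of $\Gamma$. We view it inside $\bigwedge^2H^2(S,\CC)$, with $(a\wedge b)z=(a\cdot z)b-(b\cdot z)a$. It is semisimple, and it is nonzero because the period map is not constant. As $\Gamma/\Gamma_0$ is abelian, $\gfr$ is also the Lie algebra of the closure of $\Gamma_0$. So it maps $H^2(S,\CC)$ into $E_\CC$ and kills $E^\perp$. Being semisimple, it cannot kill $E$ as well. Hence $\gfr\delta\neq0$ for one, and therefore for every, $\delta\in\Delta$.

Put $E_\delta=\CC\delta\oplus\gfr\delta$. For $\xi\in\gfr$ and $a,b\in\gfr\delta$ we have
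\begin{align*}
\xi-s_\delta\xi s_\delta&=-\delta\wedge\xi\delta, \tag{M1}\label{M1}\\
[\delta\wedge a,\delta\wedge b]&=-2\,a\wedge b, \tag{M2}\label{M2}\\
[\xi,\delta\wedge a]&=\xi\delta\wedge a+\delta\wedge\xi a. \tag{M3}\label{M3}
\end{align*}
By \eqref{M1} and \eqref{M2} we get $\bigwedge^2E_\delta\subset\gfr$. Then \eqref{M3} gives $\delta\wedge\xi a\in\gfr$, and applying this element to $\delta$ shows that $\xi a\in E_\delta$. Thus $E_\delta$ is stable under $\gfr$.

The radical $R$ of the form on $E_\delta$ has a $\gfr$-stable complement in $E_\delta$. This complement contains some $\delta'\equiv\delta\bmod R$, hence it contains $(\delta\wedge w)\delta'=-2w$ for every $w\in R$. So $R=0$. Therefore $\gfr$ surjects onto $\mathfrak{so}(E_\delta)\neq0$, which forces $\dim E_\delta\geq3$, and $E_\delta$ is an irreducible $\gfr$-module.

If $\epsilon\in\Delta$ is not orthogonal to $E_\delta$, then $0\neq(\bigwedge^2E_\delta)\epsilon\subset E_\delta\cap E_\epsilon$, and so $E_\epsilon=E_\delta$. It follows that $\Gamma_0$ preserves every $E_\delta$. The abelian group $\Gamma/\Gamma_0$ permutes these subspaces transitively, and each of its generators fixes one of them. Hence they all coincide with $E_\CC$, and $\gfr=\mathfrak{so}(E_\CC)$.

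The subspace $E^\perp$ is the space of invariants of a finite index subgroup of $\Gamma$. By the theorem of the fixed part it is a locally constant Hodge substructure. So $E$ is a subvariation, and it is polarized since it is orthogonal to $D$. By Lemma \ref{torelli}, $E^\perp$ has no $(2,0)$-part. Finally $E^{1,1}\ne0$, since otherwise Griffiths transversality would make the period map constant.
\end{proof}

\subsection{Existence}
For $\lambda\in H^1(\Omega^1_S)$ let
$$q_\lambda:H^0(S,D)\to H^2(\Ol_S)$$
be the cup product of $\lambda$ with the Kodaira-Spencer class. It is a map between spaces of dimension $p$. It computes the derivative of the $(0,2)$-part of the flat transport of $\lambda$. When $\lambda$ is the class of a line bundle, it is the obstruction to deforming this line bundle with $S$ to first order; see \cite[Chapter 5]{VoisinBook}.

\begin{lemma}\label{rigid}
If $\lambda$ is a line bundle on $S\in U$ and $q_\lambda$ is bijective, then $\iota_*\lambda$ is spherical.
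\end{lemma}

\begin{proof}
A first order deformation of $\iota_*\lambda$ is locally generated by one element, so it is a line bundle on a first order deformation of $S$ in $V$. The deformation of $S$ is trivial since $q_\lambda$ is injective. The deformation of $\lambda$ is then trivial since $H^1(\Ol_S)=0$. So $\Ext^1(\iota_*\lambda,\iota_*\lambda)=0$. As $\iota_*\lambda$ is simple, we conclude by Serre duality.
\end{proof}

\begin{proposition}\label{existence}
Let $D$ be good, and let $v\in\Lambda$ satisfy $d(v)=[D]$. There is a Zariski dense set of $S\in|D|$ carrying line bundles $\lambda$ and $\mu$ such that
\begin{enumerate}
\item $\iota_*(\lambda\otimes\mu^{a})$ is spherical of class $v$ for every $a\geq0$;
\item $\mu$ is not torsion, and has intersection number zero with the restriction of every divisor on $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B\subset U$ be a ball, over which we trivialize $H^2$. We apply Theorem \ref{AS} to the variation $E$ of Lemma \ref{monodromy}. Here $\check\Dscr$ is the variety of isotropic $p$-planes $F^2\subset E_\CC$, and $F^1=(F^2)^\perp$.

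Choose a very general $t\in B$ and a real class $0\ne e\in E^{1,1}_t$. We claim that $t$ is an isolated point of $\{t'\in B: e\in F^1_{t'}\}$. Since $e^2\neq0$, the locus $\{F^2\perp e\}$ has pure codimension $p=\dim U$ in $\check\Dscr$. So a positive dimensional component through $t$ would map into a proper subdomain $M(\RR)^+x$. We would then have
$$\SO(E)\subset\MT(\varphi(t))\subset\MT(x)\subset\operatorname{GO}(E).$$
As $\dim E\geq7$, the normal subgroup $M$ of $\MT(x)$ either contains $\SO(E)$ or consists of scalars. The subdomain is proper, so it is a point. This contradicts Lemma \ref{torelli} and proves the claim.

The total space of the bundle $F^1\subset E_\CC$ over $B$ has dimension $\dim E$. By the claim, its projection to $E_\CC$ has an isolated point in some fiber, so the Jacobian of this projection is not identically zero. This means that for $t_0$ in a dense open subset of $B$, the map $q_e$ is bijective for some $e\in E^{1,1}_{t_0}$. The condition on $e$ is Zariski open, so we may take $e$ real.

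We now follow Green's argument. By the implicit function theorem, every $\lambda\in H^2(S,\RR)$ close to $e$ is of type $(1,1)$ at some point close to $t_0$, and $q_\lambda$ is bijective there. The same then holds for all positive multiples of $\lambda$.

The Gysin map $\iota_*:H^2(S,\ZZ)\to H^4(V,\ZZ)$ is surjective, because $H^4(V\setminus S,\ZZ)=0$. Indeed $V\setminus S$ is proper over the affine threefold $W\setminus g(S)$, and the sheaves $R^ig_*\ZZ$ have finite support for $i>0$ and vanish for $i>2$. Write $v=(d,\gamma)$, and choose an integral class $\lambda_0$ with $\iota_*\lambda_0=\gamma+d^2/2$ in $N_1$. Choose integral classes $e_n\in E$ at bounded distance from $ne$.

For $n\gg0$ the class $\lambda=\lambda_0+e_n$ is then the class of a line bundle on a surface $S$ as close to $t_0$ as we like, and $q_\lambda$ is bijective. Since $\iota_*e_n=0$ in $N_1$, the sheaf $\iota_*\lambda$ has class $v$. The surfaces obtained in this way are Zariski dense.

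By the Hodge index theorem the intersection form is nondegenerate on $\iota^*H^2(V,\QQ)$. Let $\lambda'$ be the component of $\lambda$ orthogonal to this subspace, and let $\mu$ be a line bundle of class $k\lambda'$ for some $k>0$. Classes restricted from $V$ remain of type $(1,1)$ over $U$, so $q_\mu=kq_\lambda$ and $q_{\lambda+a\mu}=(1+ak)q_\lambda$. Now (2) is clear, and (1) follows by Lemma \ref{rigid}.
\end{proof}

\section{Morphisms between spherical sheaves}

Let $S,S'\subset V$ be smooth surfaces meeting transversally in a connected curve $\Gamma$, and let $\lambda$, $\lambda'$ be line bundles on them. Then
\begin{equation}\label{hom}
\Hom^*(\iota_*\lambda,\iota'_*\lambda')=H^{*-1}\bigl(\Gamma,\lambda^{-1}\otimes\lambda'\otimes\Ol(S)\bigr).
\end{equation}
A general line bundle of any degree on $\Gamma$ has $h^0\cdot h^1=0$. Our sheaves are rigid, so we cannot deform them to reach this situation. We will use the powers of $\mu$ instead.

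\begin{lemma}\label{dense}
Let $S$ be a smooth surface embedded in a projective space, with $H^1(\Ol_S)=0$. Let $\mu$ be a line bundle on $S$ which is not torsion and has degree zero on hyperplane sections. For a very general hyperplane section $\Gamma$, the subgroup of $\Pic^0(\Gamma)$ generated by $\mu|_\Gamma$ is Zariski dense.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ has positive genus. The vanishing cycles of a Lefschetz pencil are conjugate and span $H^1(\Gamma,\QQ)$, on which the monodromy acts irreducibly \cite[Chapter 3]{VoisinBook}. A subspace stable under a power of a transvection is stable under the transvection, so every subgroup of finite index acts irreducibly too. Hence $\Pic^0(\Gamma)$ is simple for very general $\Gamma$.

It remains to see that for each $a>0$ the bundle $\mu^a$ is not trivial on all smooth hyperplane sections. Suppose that it is. No vanishing cycle is zero, so all members of a Lefschetz pencil are irreducible. The pullback of $\mu^a$ to the total space of the pencil is therefore a multiple of the fiber. It has degree zero on an exceptional curve, so it is trivial, a contradiction.
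\end{proof}

Because of the flops, we have to choose sheaves on several birational models at once. Let $V_1,\dots,V_N$ be smooth Calabi-Yau models of one function field, not necessarily distinct, and let $D_j$ be a good line bundle on $V_j$. We say that a pair $j<k$ is \emph{linked} if, for general $S\in|D_j|$, the map $V_j\dashrightarrow V_k$ is an isomorphism near $S$, and $|D_k|$ restricts to a closed embedding of $S$. A sheaf on such an $S$ can then be regarded as a sheaf on $V_k$.

\begin{theorem}\label{configuration}
Let $v_j\in\Lambda(V_j)$ satisfy $d(v_j)=[D_j]$. There are spherical sheaves $F_j$ on $V_j$ of class $v_j$ such that
$$\dim\Hom^*_{V_k}(F_j,F_k)=|\chi(F_j,F_k)|$$
for every linked pair $j<k$. Each $F_j$ is a line bundle on a smooth surface $S_j$, which can be taken in any given dense Zariski open subset of $|D_j|$.
\end{theorem}

\begin{proof}
We choose the surfaces in increasing order of $j$, and then the line bundles in decreasing order.

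Let $\Uscr_1\subset\prod_j|D_j|$ be a nonempty open set of tuples $(S_j)$ which are general in the sense required above, and such that for every linked pair the surfaces $S_j$ and $S_k$ meet transversally in a connected curve $\Gamma_{jk}$. Let $e_{jk}$ be the degree of the line bundle in \eqref{hom}. It depends only on the given numerical data.

Suppose that $S_1,\dots,S_{j-1}$ have been chosen, together with a nonempty open set $\Uscr_j\subset\prod_{k\geq j}|D_k|$. By Proposition \ref{existence} we can choose $S_j$ in the image of $\Uscr_j$, with line bundles $\lambda_j$ and $\mu_j$ as in that proposition. Let $\Uscr'\subset\prod_{k>j}|D_k|$ be the fiber of $\Uscr_j$ over $S_j$. Over $\Uscr'$ we have the proper family
$$J=\prod_k\Pic^{e_{jk}}(\Gamma_{jk}),$$
where $k$ runs over the indices $k>j$ linked to $j$. Let $\Theta\subset J$ be the closed set of tuples $\xi=(\xi_k)$ such that $h^0(\xi_k)\cdot h^1(\xi_k)\neq0$ for some $k$. The bundle $\mu_j$ has degree zero on each $\Gamma_{jk}$, so it acts on $J$ by tensor product. Consider the closed set
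$$\Theta_\infty=\{\xi\in J\ :\ \xi\otimes\mu_j^{-a}\in\Theta\text{ for all }a\geq0\}.$$

We claim that $\Theta_\infty$ is empty over a very general point of $\Uscr'$. Over such a point, the Zariski closure of $\{\mu_j^{-a}:a\geq0\}$ in $\prod_k\Pic^0(\Gamma_{jk})$ is a closed subgroup. By Lemma \ref{dense} its identity component $A$ surjects onto each factor. If $\xi\in\Theta_\infty$, then $\xi\otimes A\subset\Theta$. Since $A$ is irreducible, there is then one index $k$ such that all line bundles of degree $e_{jk}$ on $\Gamma_{jk}$ have $h^0\cdot h^1\neq0$. This is absurd, and the claim follows.

By properness, the image of $\Theta_\infty$ in $\Uscr'$ is a proper closed subset. We let $\Uscr_{j+1}$ be its complement, and continue until all the surfaces are chosen.

Now set $F_j=\iota_*(\lambda_j\otimes\mu_j^{a_j})$, where the integers $a_j\geq0$ are defined by descending induction. Given $a_k$ for $k>j$, the line bundles
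$$\xi_k=\bigl(\lambda_j^{-1}\otimes\lambda_k\otimes\mu_k^{a_k}\otimes\Ol(S_j)\bigr)|_{\Gamma_{jk}}$$
form a point $\xi$ of $J$ lying over $\Uscr_{j+1}$. So $\xi\notin\Theta_\infty$, and we can choose $a_j$ with $\xi\otimes\mu_j^{-a_j}\notin\Theta$. By \eqref{hom}, $\Hom^*(F_j,F_k)$ is then concentrated in one degree for all $k>j$ linked to $j$. The $F_j$ are spherical of class $v_j$ by Proposition \ref{existence}.
\end{proof}

\section{Frames}

We turn to the numerical counterpart of systems. Fix $r$ with $1\leq r<\rho$.

\begin{definition}
A \emph{frame} in a unimodular symplectic lattice is an $r$-tuple of pairwise orthogonal vectors which is part of a basis. Two frames $(v_i)$ and $(w_i)$ are \emph{dual} if $\langle v_i,w_j\rangle=\pm\delta_{ij}$.

Let $\Omega\subset\Lambda_\RR$ be the open cone of vectors $u$ with $d(u)$ ample. A frame $(v_i)$ in $\Lambda$ is \emph{admissible} if it is orthogonal to some vector of $\Omega$. It is \emph{ample} if all the classes $d(v_i)-D_0$ are ample, with $D_0$ as in Lemma \ref{types}(a).
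\end{definition}

Every frame can be completed to a symplectic basis. We will also use two elementary facts.

\begin{lemma}\label{elementary}
\begin{enumerate}
\item If $d(v_1),\dots,d(v_s)$ are linearly independent, then $d$ maps the orthogonal complement of $v_1,\dots,v_s$ in $\Lambda_\RR$ onto $N^1_\RR$.
\item Let $\pi:A\to\ZZ^2$ be a surjection of lattices, and let $y\in A_\RR$ with $\pi(y)\neq0$. There are $a_n\in A$ with $\pi(a_n)$ primitive, whose lengths tend to infinity and whose directions tend to that of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), once $d$ is given, orthogonality imposes independent linear equations on $\gamma$. For (2), choose primitive vectors $t_n\pi(y)+o(t_n)$ in $\ZZ^2$ with $t_n\to\infty$. They lift to real vectors $t_ny+o(t_n)$, and each lift is at bounded distance from a lattice point with the same image.
\end{proof}

\begin{proposition}\label{chain}
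Any two admissible frames $v$ and $v'$ in $\Lambda$ are joined by a chain of frames
$$v=v^0,\ v^1,\ \dots,\ v^s=v',\qquad s\geq2,$$
in which consecutive frames are dual and $v^1,\dots,v^{s-1}$ are ample.
\end{proposition}

\begin{proof}
Let $u\in\Omega$ be a primitive vector of $\Lambda$. We say that a frame \emph{belongs to} $u$ if it lies in $u^\perp$ and maps to a frame in $\Lambda_u=u^\perp/\ZZ u$. Every admissible frame $v$ belongs to some $u$. Indeed $v^\perp/\langle v\rangle$ has rank $2\rho-2r\geq2$, so we can apply Lemma \ref{elementary}(2) to a surjection $v^\perp\to\ZZ^2$ which kills $v$.

\emph{Step 1: two frames belonging to the same $u$ are joined by a chain as in the statement.} Choose a symplectic basis $e_i,f_i$ of $\Lambda_u$, where $1\le i\leq\rho-1$. Consider the graph whose vertices are the frames of $\Lambda_u$ and whose edges are the dual pairs. The group $\operatorname{Sp}(\Lambda_u)$ is transitive on the vertices. It is generated by the block upper and block lower unitriangular matrices, which fix $(e_1,\dots,e_r)$ and $(f_1,\dots,f_r)$ respectively. These two frames are dual, so their connected component is stable under the whole group. Hence the graph is connected.

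Take a path of length at least two between the images of the given frames. Lift its intermediate frames to $u^\perp$, and add a large multiple of $u$ to each of their vectors. This makes them ample and changes no pairings.

\emph{Step 2: if $u,u'\in\Omega\cap\Lambda$ satisfy $\langle u,u'\rangle=\pm1$, and $d(u)$, $d(u')$ are not proportional, then some ample frame belongs to both.} We call such $u$ and $u'$ \emph{neighbors}. Their orthogonal complement is unimodular of rank $2\rho-2\geq2r$, and it maps isomorphically to $\Lambda_u$ and to $\Lambda_{u'}$. By the two parts of Lemma \ref{elementary}, it contains a primitive vector $e_1$ with $d(e_1)-D_0$ ample. Complete $e_1$ to a frame in this complement, and add a large multiple of $e_1$ to the other vectors.

\emph{Step 3: any two primitive vectors $u,u'\in\Omega$ are joined by a sequence of neighbors.} Since $2\rho\geq4$, there is a surjection $\Lambda\to\ZZ^2$ which kills $u$ and $u'$. By Lemma \ref{elementary}(2), choose $u''\in\Omega\cap\Lambda$ with primitive image, such that $d(u'')$ is proportional to neither $d(u)$ nor $d(u')$. Then $u,u''$ are part of a basis, so there is $x\in\Lambda$ with $\langle x,u\rangle=\langle x,u''\rangle=1$.

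By Lemma \ref{elementary}(1) there is $y\in\Omega\cap\Lambda$ orthogonal to $u$ and $u''$, with $d(y)$ proportional to neither $d(u)$ nor $d(u'')$. For $n\gg0$ the vector $x+ny$ is a neighbor of both $u$ and $u''$. In the same way $u'$ and $u''$ have a common neighbor.

The three steps together prove the proposition.
\end{proof}

\section{The equivalence}

\begin{theorem}\label{move}
Let $f:V\to X$ and $f':V'\to Y$ be projective small resolutions of birational, maximally nonfactorial nodal Calabi-Yau threefolds, with exceptional curves $C_1,\dots,C_r$ and $C'_1,\dots,C'_r$. Then some composition $\Psi$ of flop functors and spherical twists sends each $\Ol_{C_i}(-1)$ to a shift of $\Ol_{C'_i}(-1)$.
\end{theorem}

\begin{proof}
Fix a sequence of flops from $V$ to $V'$ as in Theorem \ref{flops}. We may assume $r\geq1$. The map $N^1\to\ZZ^r$ given by the degrees on the $C_i$ is surjective and kills the pullback of an ample class on $X$, so $r<\rho$. We first attach an admissible frame to each end of the sequence and to each flop.

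\emph{The ends.} The classes $c_i=(0,[C_i])$ of the sheaves $\Ol_{C_i}(-1)$ form a frame, because $X$ is maximally nonfactorial. Choose a dual frame $(w_i^0)$, with signs such that $L_i=d(w^0_i)$ satisfies $L_i\cdot C_j=\delta_{ij}$. Let $H$ be ample on $X$, and take $h\in\Lambda$ with $d(h)=f^*H$. Then $h$ is orthogonal to the $c_i$. After adding to it a combination of the $c_i$, we may assume that it is also orthogonal to the $w_i^0$.

For $m\gg0$ the vectors
$$w_i=w_i^0+mh$$
form a frame $w$, and $d(w_i)$ is the class of a good line bundle $D_i$ of type (c). This frame is admissible by Lemma \ref{elementary}(1).

A general $S\in|D_i|$ misses $C_j$ for $j\neq i$, and meets $C_i$ transversally in one point. As $C_i$ is a scheme-theoretic fiber of $f$, the restriction of $f$ to $S$ is a closed embedding. Hence every $|D_k|$ restricts to a closed embedding of $S$. We define a frame $w'$ on $V'$ in the same way.

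\emph{The flops.} Let $V^-\to Z\leftarrow V^+$ be one of the flops. We identify the lattices $N^1$ of the two sides by strict transform, and the lattices $N_1$ by duality. Let $H\in N^1$ be a primitive class with a positive multiple pulled back from an ample class on $Z$. Let $A$ be ample on $V^-$, so that $kH-A$ is ample on $V^+$ for $k\gg0$.

Since $r<\rho$, we can choose $\beta_1,\dots,\beta_r$, part of a basis of $H^\perp\subset N_1$, with $\beta_i\cdot A=0$ for $i\geq2$. Put $h=(H,H^2/2)$ and
$$n_1=mh+(0,\beta_1),\qquad n_i=n_1+(0,\beta_i)\quad(i\geq2),$$
where $m$ is so large and divisible that $mH$ is the class of a good line bundle of type (b).

The class $H^2$ is the same on both sides, so these vectors lie in both $\Lambda(V^-)$ and $\Lambda(V^+)$. A sheaf of class $n_i$ on $V^-$ which is supported away from the flopping curves has class $n_i$ on $V^+$ too, since its intersection numbers with divisors can be computed near its support.

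The vectors $h,(0,\beta_1),\dots,(0,\beta_r)$ are pairwise orthogonal and are part of a basis on either side. So $n=(n_i)$ is a frame on either side. On $V^-$ we can choose $\gamma$ so that $(A,\gamma)$ is orthogonal to $n_1$, and then it is orthogonal to all the $n_i$. The same holds on $V^+$ with $kH-A$ in place of $A$. Thus $n$ is admissible on both sides.

\emph{The chain.} Each model in the sequence now carries two admissible frames, and we join them by Proposition \ref{chain}. This gives one chain of frames from $w$ to $w'$. For each vector of an intermediate frame choose a line bundle representing its first component; it is good of type (a).

List all the vectors in the chain, beginning with those of the frames attached to the ends and to the flops. Any two vectors in the same frame or in consecutive frames give a linked pair. For $w$ and $w'$ this was checked above. For two vectors of a flop frame it holds because the surfaces avoid the flopping curves. In all other cases the later line bundle is very ample on a model which contains the earlier surface.

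By Theorem \ref{configuration} we can therefore realize all the vectors by spherical sheaves in such a way that every frame becomes a system, and consecutive frames become dual systems. The system realizing $w$ is dual to $(\Ol_{C_i}(-1))$, because of the way its supports meet the $C_i$. Likewise the system realizing $w'$ is dual to $(\Ol_{C'_i}(-1))$.

By Lemma \ref{exchange}, a product of twists takes each system to the next one, up to shifts. By Theorem \ref{flops}, the system attached to a flop is taken to itself by the flop functor. We let $\Psi$ be the composition of all these equivalences.
\end{proof}

\begin{theorem}\label{main}
Let $X$ and $Y$ be birational nodal Calabi-Yau threefolds, with $X$ maximally nonfactorial. The following are equivalent:
\begin{enumerate}
\item $Y$ is maximally nonfactorial and has as many nodes as $X$.
\item There is $\Pscr\in D^b_{\coh}(X\times Y)$ such that $\Phi^{X\to Y}_\Pscr:D^b_{\coh}(X)\to D^b_{\coh}(Y)$ is an equivalence.
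\item The triangulated categories $D^b_{\coh}(X)$ and $D^b_{\coh}(Y)$ are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{move} and Proposition \ref{descent}, (1) implies (2), and (2) clearly implies (3).

An equivalence as in (3) preserves perfect complexes \cite[Proposition 1.11]{Orlov1}, so it induces an equivalence of the singularity categories $D^b_{\coh}/\Perf$. The idempotent completion of the singularity category of a nodal threefold is a direct sum of indecomposable categories, one for each node \cite{Orlov2}. The singularity category is itself idempotent complete exactly when the threefold is maximally nonfactorial \cite{KPS}. So (3) implies (1).
\end{proof}

\begin{remark}
By \cite[Corollary 1.2]{Riz} the kernel $\Pscr$ is perfect over both factors, and the inverse equivalence has kernel $R\mathcal{H}om_{X\times Y}(\Pscr,\pi_Y^!\Ol_Y)$.
\end{remark}

\section{Two corollaries and an example}

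\begin{corollary}\label{permute}
Let $X$ be a maximally nonfactorial nodal Calabi-Yau threefold with nodes $p_1,\dots,p_r$, and let $\tau$ be a permutation of $\{1,\dots,r\}$. There is an autoequivalence of $D^b_{\coh}(X)$ which, for every $i$, takes the summand of the singularity category at $p_i$ to the summand at $p_{\tau(i)}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{move} with $V'=V$ and $C'_i=C_{\tau(i)}$, and let $\Phi$ be the autoequivalence given by Proposition \ref{descent}. It permutes the summands. If $L_i\cdot C_j=\delta_{ij}$, then $f_*L_i$ is a nonzero object of the summand at $p_i$. We have $\Phi(f_*L_i)=f_*\Psi(L_i)$, and $\Psi(L_i)$ is orthogonal to $\Ol_{C_j}(-1)$ for $j\ne\tau(i)$. So $\Phi(f_*L_i)$ is perfect away from $p_{\tau(i)}$ by Lemma \ref{perf}.
\end{proof}

When there is a single node, the common category has a description in which no curve appears. Since flop functors preserve the structure sheaf \cite{Br, VdB}, this also gives a short proof of Theorem \ref{main} for $r=1$.

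\begin{corollary}
Let $X$ be a maximally nonfactorial nodal Calabi-Yau threefold with one node, and let $V$ be a projective small resolution. Then $\Perf(X)$ is equivalent to the category of $E\in D^b_{\coh}(V)$ with $H^*(V,E)=0$.
\end{corollary}

\begin{proof}
Let $L$ have degree one on the exceptional curve $C$. Then $L$ is spherical and is dual to $\Ol_C(-1)$. By Lemma \ref{exchange}, followed by tensoring with $L^{-1}$, some autoequivalence sends $\Ol_C(-1)$ to a shift of $\Ol_V$. We conclude by Lemma \ref{perf} and Serre duality.
\end{proof}

\begin{example}\label{example}
Let $B$ be the blowup of the plane in two points. It has three $(-1)$-curves $E_1,E_2,E_3$, where $E_1$ and $E_2$ are disjoint and $E_3$ meets each of them once. Let $\pi:V\to B$ be a very general Weierstrass fibration with trivial canonical bundle, and let $\sigma\subset V$ be its section. Then $V$ is a smooth Calabi-Yau threefold with irreducible fibers over $B$, and $\Pic(V)=\ZZ\sigma\oplus\pi^*\Pic(B)$. The copy $C_i\subset\sigma$ of $E_i$ has normal bundle $\Ol(-1)^{\oplus2}$, and $\sigma\cdot C_i=-1$.

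The divisor $\sigma-\pi^*K_B$ is nef and big, and has degree zero exactly on the curves contained in $\sigma$. Add to it the pullback of an ample class from the blowdown of $E_i$. By the base point free theorem the result defines a morphism $V\to X_i$ which contracts only $C_i$. Each $X_i$ is a maximally nonfactorial Calabi-Yau threefold with one node, so $X_1$ and $X_3$ are Fourier-Mukai partners.

We claim that no birational map $X_1\dashrightarrow X_3$ identifies the Cartier divisors of the two threefolds. Since $\pi_*\Ol(a\sigma)=\Ol_B\oplus\omega_B^2\oplus\dots\oplus\omega_B^a$ for $a\geq1$, the effective cone of $V$ is spanned by the basis
$$\sigma,\quad\pi^*E_1,\quad\pi^*E_2,\quad\pi^*E_3$$
of $\Pic(V)=\Cl(X_i)$. A birational map is an isomorphism in codimension one, so it permutes these four classes. The class $\pi^*E_2$ is Cartier on $X_1$. On the other hand all four have degree $\pm1$ on $C_3$, so none is Cartier on $X_3$. This proves the claim.

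A flop of Gorenstein terminal threefolds, in the sense of \cite{Chen, VdB}, does identify Cartier divisors. Indeed, analytically locally over the base it is induced by an involution acting as $-1$ on the class group \cite[\S2]{Kol}. Hence $X_1$ and $X_3$ are neither isomorphic nor connected by flops.
\end{example}

\end{document}
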